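\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\CycLat}{\operatorname{CycLat}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
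\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title[NP Interpolation without a Factorization Hypothesis]
{Nevanlinna-Pick Interpolation without\\ a Factorization Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fA$ be any unital weak-$*$ closed algebra of multipliers on any reproducing kernel Hilbert space. We show that positivity of the Pick matrices of its cyclic invariant subspaces yields an interpolant of supremum norm at most one in the weak-$*$ closure of $\fA$ in $\ell^\infty$. When the multiplier norm on $\fA$ is the supremum norm, property $\bA_1(1)$ is automatic. For the kernels $(1-\ip{z,w})^{-a}$ on the ball of $\bC^d$, the cyclic subspaces form a Nevanlinna-Pick family if and only if $a\le1$ or $a\ge d$. For $1<a\le d-2$ the multiplier algebra does not even have property $\bA_1$, which answers a question of Davidson and Hamilton. We also show that their distance formula can fail for a kernel on four points.
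\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Pick's theorem decides, by the positivity of one matrix, whether finitely many values can be interpolated by an analytic function bounded by one on the disk. Sarason \cite{Sar} recognized it as a formula for the distance to an ideal of $H^\infty$, and derived it from a factorization of linear functionals. On other domains one matrix is rarely enough. Abrahamse \cite{Abr} used a family of kernels for multiply connected regions, and Cole, Lewis and Wermer \cite{CLW} treated uniform algebras by using a kernel for each suitable measure on the maximal ideal space.

Davidson and Hamilton \cite{DH} proposed to find the whole family inside one Hilbert space. Let $H$ be a reproducing kernel Hilbert space on a set $X$, and let $\fA$ be a \emph{dual algebra of multipliers}, meaning a unital weak-$*$ closed subalgebra of the multiplier algebra $\fM(H)$. Suppose that $\fA$ separates the points of $E=\{\lambda_1,\dots,\lambda_n\}$. If a contraction in $\fA$ takes the values $w_1,\dots,w_n$ on $E$, then
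\begin{equation}\label{E:pick}
 \Big[(1-w_i\ol{w_j})\ip{P_Lk_{\lambda_j},k_{\lambda_i}}\Big]\ge0
\end{equation}
for each invariant subspace $L$ of $\fA$. Put $\fJ_E=\{f\in\fA:f|_E=0\}$ and $N_L=L\ominus\ol{\fJ_EL}$. The set $\CycLat\fA$ of cyclic invariant subspaces is a \emph{Nevanlinna-Pick (NP) family} if
\begin{equation}\label{E:dist}
 \dist(f,\fJ_E)=\sup_{L\in\CycLat\fA}\|P_{N_L}M_f|_{N_L}\|
\end{equation}
for all $f\in\fA$ and all such $E$.

Write $[xy^*]$ for the functional $f\mapsto\ip{fx,y}$. The algebra has property $\bA_1$ if every weak-$*$ continuous functional $\phi$ has this form, and property $\bA_1(r)$ if moreover one can take $\|x\|\,\|y\|<r$ whenever $\|\phi\|<1$. The main theorem of \cite{DH} says that $\bA_1(1)$ implies \eqref{E:dist}.

This hypothesis has been verified in two kinds of situation. The first is that of complete NP spaces \cite{AP,DH}; see Davidson and Shamovich \cite{DS} for the matrix case. In the second, the multiplier norm is the supremum norm and some further structure is present. The algebra may be $H^\infty$ of a single contraction (Bercovici \cite{Ber}), or $H$ may be the Hardy space of the polydisk or ball (Bercovici and Westwood \cite{BW}), or a subspace of $L^2(X,\mu)$ (Prunaru \cite{Pru}). Hamilton \cite{Ham} deduced interpolation theorems in several variables from the last two results. Related work of Eschmeier \cite{E1,E2} concerns tuples that are subnormal or have a unitary dilation.

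Our main result, Theorem~\ref{T:main}, has no hypothesis on $H$ or $\fA$. It says that the conditions \eqref{E:pick}, for cyclic $L$, always yield an interpolant of supremum norm at most one in the weak-$*$ closure of $\fA$ in $\ell^\infty(X)$. In particular \eqref{E:dist} holds whenever the multiplier norm on $\fA$ is the supremum norm. Theorem~\ref{T:uniform} shows that every such algebra actually has $\bA_1(1)$. No ambient $L^2$ space, dilation or analytic structure is needed. The proofs start from a lemma of Zenger \cite{Zen}, whose use in factorization problems is well established; see for instance \cite{AM}. We add an integrability estimate for Zenger's vector and a perturbation argument that gives the constant one. We also use a necessary and sufficient condition for \eqref{E:dist}, Theorem~\ref{T:states}, which involves only states.

Between the two kinds of space, the formula breaks down. Let $H_a$ be the space on the ball $\bB_d$ with kernel $(1-\ip{z,w})^{-a}$, where $a>0$. Thus $H_1$ is the Drury-Arveson space and $H_d$ is the Hardy space. In Section~\ref{S:ball} we determine the exact range of the theorem of \cite{DH} on this scale:
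\[
 \text{\eqref{E:dist} holds for }\fM(H_a)
 \iff \fM(H_a)\text{ has }\bA_1(1)
 \iff a\le1\text{ or }a\ge d .
\]

The last two sections settle two questions left in \cite[Section 6]{DH}. No algebra of multipliers without property $\bA_1$ was known there. Theorem~\ref{T:noA1} shows that $\fM(H_a)$ is one whenever $1<a\le d-2$. Numerical evidence reported there suggested that \eqref{E:dist} holds for every kernel on four points, and Section~\ref{S:finite} gives a counterexample. We do not decide whether $\fM(H_a)$ has $\bA_1(r)$ for some $r>1$ when $\max\{1,d-2\}<a<d$.

\section{Nevanlinna-Pick Families and States}\label{S:states}

We assume throughout that no kernel function $k_\lambda$ is zero. Then $\|f\|_\infty:=\sup_X|f|\le\|M_f\|$ for every multiplier $f$. Fix a dual algebra of multipliers $\fA$ and a finite set $E$ separated by $\fA$, so that $\fA|_E=\bC^E$.

For $L\in\Lat\fA$ the space $N_L$ is semi-invariant, and
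\[
 \pi_L(f|_E)=P_{N_L}M_f|_{N_L}
\]
defines a unital homomorphism on $\bC^E$ with $\|\pi_L(f|_E)\|\le\dist(f,\fJ_E)$. Let $\cL_E$ consist of the subspaces $\fA[h]=\ol{\fA h}$ for which $h$ has no zero in $E$. If $L\in\cL_E$, then $\dim N_L\le|E|$, and the non-zero vectors $P_Lk_{\lambda_i}\in N_L$ satisfy $\pi_L(w)^*P_Lk_{\lambda_i}=\ol{w_i}P_Lk_{\lambda_i}$. So they form a basis, and $\|\pi_L(w)\|\le1$ is equivalent to \eqref{E:pick}. These facts are from \cite[Section 2]{DH}.

\begin{defn}
Let $\fA^\infty$ be the weak-$*$ closure of $\fA$ in $\ell^\infty(X)=\ell^1(X)^*$. Let $\fB$ denote either $\fA$ with the multiplier norm or $\fA^\infty$ with the supremum norm. We write $S_E(\fB)$ for the set of linear functionals $\omega$ on $\bC^E$ such that $\omega(1)=1$ and $|\omega(g|_E)|\le\|g\|_\fB$ for all $g\in\fB$. For $\cL\subset\Lat\fA$, we write $V(\cL)$ for the set of functionals $w\mapsto\ip{\pi_L(w)h,h}$, where $L\in\cL$ and $h$ is a unit vector in $N_L$.
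\end{defn}

With $\fB=\fA$ and $\cL=\CycLat\fA$, the next theorem characterizes \eqref{E:dist}.

\begin{thm}\label{T:states}
Suppose that $\cL\subset\Lat\fA$ contains a member of $\cL_E$. The following are equivalent.
\begin{enumerate}
\item If $w\in\bC^E$ and $\|\pi_L(w)\|\le1$ for all $L\in\cL$, then $w=g|_E$ for some $g\in\fB$ with $\|g\|_\fB\le1$.
\item $S_E(\fB)$ is contained in the closed convex hull of $V(\cL)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\pi=\bigoplus_{L\in\cL}\pi_L$. The spectrum of $\pi(w)$ contains every $w_i$. Regard $\fB$ as a subalgebra of the $C^*$-algebra $\fC=B(H)$ or $\fC=\ell^\infty(X)$. If $v\in\fB$ and $\re v\ge0$, then $\|1-\ep(1+v)\|<1$ for small $\ep>0$. So $1+v$ is invertible in $\fB$, and the Cayley transform $(v-1)(v+1)^{-1}$ is a contraction in $\fB$.

Assume (2). By weak-$*$ compactness it suffices to prove (1) when $\|\pi(w)\|<1$. Put $u=(1+w)/(1-w)$. Then $\re\pi(u)\ge\delta I$ for some $\delta>0$, and so $\re\omega(u)\ge\delta$ for all $\omega\in S_E(\fB)$. Suppose that the real affine space $\{\re v:v\in\fB,\ v|_E=u\}$ misses the open cone of positive invertible elements of $\fC$. The Hahn-Banach theorem gives a state of $\fC$ that is non-positive, and hence constant, on this affine space. That state annihilates the elements of $\fB$ vanishing on $E$. It therefore induces some $\omega\in S_E(\fB)$ with $\re\omega(u)\le0$, a contradiction. So $u$ has an extension $v\in\fB$ with $\re v\ge0$. The Cayley transform of $v$ interpolates $w$.

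Assume (1), and suppose that $\omega\in S_E(\fB)$ lies outside the closed convex hull of $V(\cL)$. After separating and subtracting a constant, we obtain $u\in\bC^E$ with $\re\pi(u)\ge0$ and $\re\omega(u)<0$. Then $w=(u-1)/(u+1)$ satisfies $\|\pi(w)\|\le1$, so it extends to a contraction $g\in\fB$. For $0<r<1$, the element $v_r=(1+rg)(1-rg)^{-1}$ has positive real part. A unital functional of norm one on $\fB$ extends to a state of $\fC$, so $\re\omega(v_r|_E)\ge0$. But $v_r|_E\to u$ as $r\to1$, a contradiction.
\end{proof}

In particular, it is enough to factor states.

\begin{cor}\label{C:states}
Let $\cL$ be as above. Suppose that for each $\omega\in S_E(\fB)$ and $\ep>0$ there are $x,y\in H$ with $\fA[x]\in\cL$, $\|x\|\,\|y\|\le1+\ep$ and $\omega(f|_E)=\ip{fx,y}$ for all $f\in\fA$. Then the conditions of Theorem~\ref{T:states} hold.
\end{cor}

\begin{proof}
Normalize so that $\|x\|=1$, put $L=\fA[x]$, and replace $y$ by $P_Ly$. Then $y\in N_L$. Since $\ip{x,y}=1$, we have $\|x-y\|^2=\|y\|^2-1\le2\ep+\ep^2$. So the element of $V(\cL)$ determined by $y/\|y\|$ tends to $\omega$ as $\ep\to0$.
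\end{proof}

\section{Algebras with property $\bA_1(1)$}\label{S:A1}

In this section a probability measure on $X$ is a non-negative element of $\ell^1(X)$ with sum one. The extremal problem in the next proof is Zenger's \cite{Zen}. See \cite{Drn} for another infinite version of his lemma.

\begin{lem}\label{L:zenger}
Let $\mu$ be a probability measure on $X$. There is a vector $x\in H$ with $\|x\|\le1$, having no zero in the support of $\mu$, such that
\begin{equation}\label{E:log}
 \int\log\max\{|g/x|,\eta\}\,d\mu\le\tfrac12\log(\|g\|^2+\eta^2)
\end{equation}
for all $g\in H$ and $\eta>0$. Consequently
\begin{equation}\label{E:Lp}
 \int|g/x|^p\,d\mu\le\frac{p\pi/2}{\sin(p\pi/2)}\,\|g\|^p
 \quad\text{for }0<p<2.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\mu$ has finite support. Let $x$ maximize the weakly continuous function $\prod_{\mu(\lambda)>0}|x(\lambda)|^{\mu(\lambda)}$ on the closed unit ball of $H$. The maximum is positive, since $H$ is not a finite union of proper subspaces. By homogeneity, $\int\log|g/x|\,d\mu\le\log\|g\|$ for all $g\in H$. Apply this to $g+\eta e^{i\theta}x$ and average over $\theta$. Jensen's formula on the left and concavity of the logarithm on the right give \eqref{E:log}. Equivalently,
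\begin{equation}\label{E:logplus}
 \int\log^+\frac{|g/x|}{\eta}\,d\mu\le\frac12\log\Big(1+\frac{\|g\|^2}{\eta^2}\Big).
\end{equation}

For general $\mu$, take the normalized restrictions of $\mu$ to an increasing sequence of finite sets exhausting its support. A subsequence of the corresponding vectors converges weakly, hence pointwise, to some $x$. Taking $g=k_\lambda$ in \eqref{E:logplus} shows that $x(\lambda)\ne0$ when $\mu(\lambda)>0$. Fatou's lemma then gives \eqref{E:logplus} for $x$ and $\mu$.

Finally, integrate \eqref{E:logplus} against $\eta^{p-1}d\eta$ and use
\[
 \int_0^\infty\log^+\Big(\frac s\eta\Big)\eta^{p-1}d\eta=\frac{s^p}{p^2},
 \qquad
 \int_0^\infty\log\Big(1+\frac{s^2}{\eta^2}\Big)\eta^{p-1}d\eta
 =\frac{\pi s^p}{p\sin(p\pi/2)} .
\]
This gives \eqref{E:Lp}.
\end{proof}

The case $p=1$ factors every complex measure with constant $\pi/2$. The constant drops to nearly one if the measure is nearly normed by a multiplier.

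\begin{lem}\label{L:factor}
Let $\mu$ and $x$ be as in Lemma~\ref{L:zenger}, and let $u$ be a function on $X$ with $|u|\le1$. There is a vector $y\in H$ with $\|y\|\le\pi/2$ such that
\[
 \int fu\,d\mu=\ip{fx,y}\quad\text{for all }f\in\fM(H).
\]
Suppose in addition that $0<t\le1/e$, and that some multiplier $f_0$ satisfies $\|M_{f_0}\|\le1$ and $\re\int f_0u\,d\mu\ge1-t^2/2$. Then
\[
 \|y\|\le1+2t+40\sqrt t\,\log(1/t).
\]
\end{lem}

\begin{proof}
By \eqref{E:Lp} with $p=1$, the formula $\ip{g,y}=\int ug/x\,d\mu$ defines a vector $y$ of norm at most $\pi/2$. Taking $g=fx$ gives the factorization.

For the second assertion we use the inequality
\begin{equation}\label{E:elem}
 \log\max\{|1+\zeta|,t\}\ge\re\zeta-5\log(1/t)\,|\zeta|^{3/2}
 \quad\text{for }\zeta\in\bC.
\end{equation}
If $|\zeta|\le1/2$, it follows from $|\log(1+\zeta)-\zeta|\le|\zeta|^2$. If $|\zeta|>1/2$, it follows from $|\zeta|+\log(1/t)\le3\sqrt2\log(1/t)|\zeta|^{3/2}$.

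Fix a unit vector $g\in H$, and put $v=uf_0$ and $\zeta=v-1+tug/x$. Since $|v|\le1$, we have $\int|v-1|^2d\mu\le2-2\re\int v\,d\mu\le t^2$. By \eqref{E:Lp}, $\int|g/x|^{3/2}d\mu\le4$. Thus $\zeta$ has norm at most $4t$ in $L^{3/2}(\mu)$. Also $|1+\zeta|\le|(f_0x+tg)/x|$ and $\|f_0x+tg\|\le1+t$. So \eqref{E:log} with $\eta=t$ gives
\[
 \int\log\max\{|1+\zeta|,t\}\,d\mu\le\tfrac12\log\big((1+t)^2+t^2\big)\le t+t^2.
\]
By \eqref{E:elem}, the left side is at least
\[
 -t^2/2+t\re\ip{g,y}-40\,t^{3/2}\log(1/t).
\]
Divide by $t$ and take the supremum over $g$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{T:main}
Let $\fA$ be any dual algebra of multipliers on $H$, let $E$ be a finite set separated by $\fA$, and let $w\in\bC^E$. Suppose that \eqref{E:pick} holds for every $L=\fA[h]$ such that $h$ has no zero in $E$. Then there is a function $g\in\fA^\infty$ with $g|_E=w$ and $\|g\|_\infty\le1$.
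\end{thm}

\begin{proof}
Let $\omega\in S_E(\fA^\infty)$ and $r>1$. The functional $g\mapsto\omega(g|_E)$ has norm one in the predual of $\fA^\infty$, which is a quotient of $\ell^1(X)$. So it is represented by some $c\in\ell^1(X)$ with $\|c\|_1<r$. Choose a probability measure $\mu\ge|c|/r$ that charges every point of $E$, and write $c=ru\mu$ with $|u|\le1$. Then $\int u\,d\mu=1/r$.

Apply Lemma~\ref{L:factor} with $f_0=1$. We obtain $\omega(f|_E)=\ip{fx,ry}$ for $f\in\fA$, where $x$ has no zero in $E$ and $\|x\|\,\|ry\|\le1+o(1)$ as $r\to1$. Corollary~\ref{C:states}, with $\fB=\fA^\infty$ and $\cL=\cL_E$, completes the proof.
\end{proof}

\begin{thm}\label{T:uniform}
Let $\fA$ be a dual algebra of multipliers such that $\|M_f\|\le C\|f\|_\infty$ for all $f\in\fA$. Then $\fA$ has property $\bA_1(\pi C/2)$, and
\[
 \dist(f,\fJ_E)\le C\sup_{L\in\cL_E}\|P_{N_L}M_f|_{N_L}\|
\]
for every $f\in\fA$ and every finite set $E$ separated by $\fA$. If $C=1$, then $\fA$ has property $\bA_1(1)$ and $\CycLat\fA$ is an NP family.
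\end{thm}

\begin{proof}
The inclusion $\fA\to\ell^\infty(X)$ is the adjoint of the natural map $\ell^1(X)\to\fA_*$, and it is bounded below by $1/C$. Hence its range is weak-$*$ closed. So $\fA^\infty=\fA$ as a set, and Theorem~\ref{T:main} gives the distance estimate.

It also follows that each $\phi\in\fA_*$ of norm one is represented by some $c$ with $\|c\|_1<r$, for any $r>C$. Write $c=ru\mu$ as before. Lemma~\ref{L:factor} gives $\phi=[x(ry)^*]$ with $\|x\|\le1$ and $\|y\|\le\pi/2$. This proves $\bA_1(\pi C/2)$.

If $C=1$, choose a contraction $f_0\in\fA$ with $\re\phi(f_0)\ge1/r$. Then $\re\int f_0u\,d\mu\ge r^{-2}$, and the same lemma gives $\|ry\|\le1+o(1)$ as $r\to1$.
\end{proof}

\begin{eg}\label{E:products}
Let $s$ be the Bergman kernel of a bounded domain $\Omega\subset\bC^d$, or the Szeg\H{o} kernel if $\Omega$ is a ball or polydisk. Let $\ell$ be any holomorphic positive kernel on $\Omega$ with $\ell(z,z)>0$, and let $H$ have kernel $s\ell$. By the Schur product theorem, every contractive multiplier for $s$ is one for $s\ell$. So $\fM(H)=H^\infty(\Omega)$ isometrically. Theorem~\ref{T:uniform} therefore applies with $C=1$ to all of its dual subalgebras.

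These norms need not come from a measure. On the polydisk, with the Szeg\H{o} kernel and $\ell=1+z_1^2\ol{w_1}^2$, we have $\|1\|=\|z_1\|=1$ and $\|z_1^2\|^2=1/2$. An $L^2$ norm would satisfy $\|z_1\|^2\le\|1\|\,\|z_1^2\|$.
\end{eg}

\section{Kernels on the Ball}\label{S:ball}

\begin{thm}\label{T:ball}
For $d\ge1$ and $a>0$, the following are equivalent.
\begin{enumerate}
\item $a\le1$ or $a\ge d$.
\item $\fM(H_a)$ has property $\bA_1(1)$.
\item $\CycLat\fM(H_a)$ is an NP family for $\fM(H_a)$.
\end{enumerate}
\end{thm}

For $a\le1$ the kernel is a complete NP kernel, and (2) is \cite[Corollary 5.3]{DH}. For $a\ge d$, (2) is known from \cite{BW,Pru}, and is also contained in Example~\ref{E:products}. That (2) implies (3) is \cite[Theorem 3.4]{DH}. What remains is to disprove (3) for $1<a<d$. We fix such an $a$ in this section and the next.

Let $\sigma$ be normalized surface measure on the sphere $S$. We write $\|\cdot\|_p$ for the norm of $L^p(\sigma)$, $H^2\subset L^2(\sigma)$ for the Hardy space, and $\|\cdot\|$ and $\ip{\cdot,\cdot}$ for the norm and inner product of $H_a$. With $(a)_n=a(a+1)\cdots(a+n-1)$, the monomials satisfy $\|z^\alpha\|^2=\alpha!/(a)_{|\alpha|}$ and $\|z^\alpha\|_2^2=\alpha!/(d)_{|\alpha|}$. Let $\cP_n$ be the space of homogeneous polynomials of degree $n$. If $h=\sum h_n$ with $h_n\in\cP_n$, then
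\[
 \|h\|^2=\sum_nc_n\|h_n\|_2^2,\qquad c_n=\frac{(d)_n}{(a)_n}\asymp(n+1)^{d-a}.
\]
The sequence $c_n$ increases to infinity, and $c_{n+1}/c_n\to1$. In particular, the closed unit ball of $H_a$ is compact in $L^2(\sigma)$.

Put $D_n=\dim\cP_n=(d)_n/n!\asymp(n+1)^{d-1}$. By unitary invariance, an $L^2$-orthonormal basis $(e_j)$ of $\cP_n$ satisfies $\sum|e_j|^2=D_n$ on $S$. Hence $\|x\|_\infty^2\le D_n\|x\|_2^2$ for $x\in\cP_n$. Fix an integer $q\ge2$ so large that
\[
 \kappa:=d-a-(d-1)/q>0.
\]

The next three lemmas produce multipliers of high degree that behave like multiplication by a prescribed continuous function, viewed as a map from $H_a$ to $L^2(\sigma)$.

\begin{lem}\label{L:product}
There is a constant $C$ such that, for all $p\in\cP_m$ and $x\in\cP_n$,
\[
 \|px\|^2\le Cc_m(1+\min\{m,n\})^{-\kappa}\,\|p\|_{2q}^2\,\|x\|^2.
\]
\end{lem}

\begin{proof}
H\"older's inequality gives
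\[
 \|px\|_2^2\le\|p\|_{2q}^2\|x\|_\infty^{2/q}\|x\|_2^{2-2/q}\le D_n^{1/q}\|p\|_{2q}^2\|x\|_2^2.
\]
Since $p^q\in\cP_{mq}$, we also have $\|p\|_\infty^2\le D_{mq}^{1/q}\|p\|_{2q}^2$. So $D_n$ may be replaced by $\min\{D_n,D_{mq}\}$. Now multiply by $c_{m+n}\le C'c_mc_n(1+\min\{m,n\})^{a-d}$.
\end{proof}

We use the following substitute for the polynomials of Ryll and Wojtaszczyk \cite{RW}.

\begin{lem}\label{L:flat}
There are $p_m\in\cP_m$ with $\sup_m\|p_m\|_{2q}<\infty$ such that $\int u|p_m|^2d\sigma\to\int u\,d\sigma$ for every $u\in C(S)$.
\end{lem}

\begin{proof}
Let $p=D_m^{-1/2}\sum\gamma_je_j$, where $(e_j)$ is an $L^2$-orthonormal basis of $\cP_m$ and the $\gamma_j$ are independent standard complex Gaussians. Each value of $p$ on $S$ is a standard complex Gaussian, so $\|p\|_{2q}^{2q}$ has mean $q!$.

Let $u$ be real with $|u|\le1$, and let $T$ be the compression to $\cP_m\subset L^2(\sigma)$ of multiplication by $u$. Then $\int u|p|^2d\sigma$ has mean $D_m^{-1}\tr T=\int u\,d\sigma$ and variance $D_m^{-2}\tr T^2\le D_m^{-1}$. Take $(u_j)_{j\ge1}$ dense in the real unit ball of $C(S)$. Some outcome $p_m$ satisfies
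\[
 \|p_m\|_{2q}^{2q}+D_m\sum_j2^{-j}\Big|\int u_j(|p_m|^2-1)\,d\sigma\Big|^2\le q!+1.
\]
Since $d\ge2$, we have $D_m\to\infty$, and the lemma follows.
\end{proof}

\begin{defn}
A sequence $(f_m)$ of holomorphic polynomials has \emph{profile} $\psi\in C(S)$ if $f_m\in\sum_{|j-m|\le l}\cP_j$ for some $l$ independent of $m$, the sequence $c_m^{1/2}f_m$ is bounded in $L^{2q}(\sigma)$, and $\|c_m^{1/2}f_m-\psi p_m\|_2\to0$.
\end{defn}

Profiles respect linear combinations, and multiplication by a fixed holomorphic polynomial. Let $\cC$ be the span of the functions $\psi\in C(S)$ that satisfy $\psi(e^{i\theta}z)=e^{ij\theta}\psi(z)$ for some integer $j$. It is dense in $C(S)$.

\begin{lem}\label{L:profile}
Every $\psi\in\cC$ is the profile of some sequence $(f_m)$, and one can take $f_m\in\cP_m$ if $\psi(e^{i\theta}z)=\psi(z)$. If $(f_m)$ and $(g_m)$ have profiles $\psi$ and $\chi$, then
\[
 \sup_{\|h\|\le1}\big|\,\|f_mh\|-\|\psi h\|_2\big|\to0
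 \quad\text{and}\quad
 \ip{f_m,g_m}\to\int\psi\ol\chi\,d\sigma.
\]
\end{lem}

\begin{proof}
The Szeg\H{o} projection $P$ is bounded on $L^{2q}(\sigma)$ \cite[Section 6.3]{Rud}, and $(I-P)M_\psi P$ is compact on $L^2(\sigma)$ for continuous $\psi$ \cite{Cob}. Also $P$ commutes with the circle action, and $p_m\to0$ weakly. So $f_m=c_m^{-1/2}P(\psi p_m)$ proves the first statement.

Now let $(f_m)$ be any sequence with profile $\psi$. For a fixed polynomial $h$, the degrees occurring in $f_mh$ stay within a bounded distance of $m$. Hence
\[
 \|f_mh\|=(1+o(1))\|c_m^{1/2}f_mh\|_2=\|\psi hp_m\|_2+o(1)\to\|\psi h\|_2.
\]
Let $Q_N$ be the projection onto the polynomials of degree at most $N$. Its range is finite dimensional, so the convergence is uniform on the unit ball of that range.

Each of the at most $2l+1$ homogeneous terms of $f_m$ has $L^{2q}$ norm at most $\|f_m\|_{2q}$, and maps distinct spaces $\cP_n$ into orthogonal subspaces. Lemma~\ref{L:product} therefore gives
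\[
 \limsup_{m}\|M_{f_m}(I-Q_N)\|=O(N^{-\kappa/2}).
\]
Moreover $\|\psi(I-Q_N)h\|_2\le c_N^{-1/2}\|\psi\|_\infty\|h\|$. Letting $N\to\infty$ proves the first limit. The second follows by taking $h=1$ and polarizing.
\end{proof}

The hypothesis $1<a<d$ provides a profile that attains its norm on a two dimensional space.

\begin{lem}\label{L:weight}
Let $b=(d-1)/(a-1)$, and let $\psi$ be the positive multiple of $|z_1|^{b-1}$ with $\|\psi\|_2=1$. Then $\|\psi h\|_2\le\|h\|$ for $h\in H_a$, with equality if and only if $h\in\spn\{1,z_1\}$.
\end{lem}

\begin{proof}
Note that $b>1$ and $b+d-1=ab$. The monomials are orthogonal for both norms. The vector $(|z_1|^2,\dots,|z_d|^2)$ is uniformly distributed on the simplex under $\sigma$, so Dirichlet's integral gives
\[
 \|\psi z^\alpha\|_2^2=\frac{(b)_{\alpha_1}\alpha_2!\cdots\alpha_d!}{(ab)_{|\alpha|}}.
\]
Therefore
\[
 \frac{\|\psi z^\alpha\|_2^2}{\|z^\alpha\|^2}
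 =\prod_{0\le i<\alpha_1}\frac{(a+i)(b+i)}{(1+i)(ab+i)}
 \prod_{\alpha_1\le i<|\alpha|}\frac{a+i}{ab+i}.
\]
Since $(1+i)(ab+i)-(a+i)(b+i)=i(a-1)(b-1)$, every factor is less than one except the factor $i=0$ of the first product, which equals one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ball}]
Let $\psi$ be as in Lemma~\ref{L:weight}, and put $d\nu=\psi^2d\sigma$. Choose a real number $\tau$ with $\int(|z_1|^2-\tau)(1+a|z_1|^2)\,d\nu=0$, and set
\[
 A=\int(|z_1|^2-\tau)\,d\nu=-a\int(|z_1|^2-\tau)|z_1|^2\,d\nu.
\]
Then $A\ne0$, since otherwise $\int(|z_1|^2-\tau)^2d\nu=0$. Take $f_m,g_m\in\cP_m$ with profiles $\psi$ and $\chi=(|z_1|^2-\tau)\psi$. Square-free polynomials are dense in $\cP_m$ because $d\ge2$. After a small perturbation, we may assume that each $g_m$ is square-free. Let $Z_m$ be its zero set in $\bB_d$.

We first bound from below the norm of a multiplier that agrees with $f_m$ on $Z_m$. By Lemma~\ref{L:profile}, $\ip{g_m,f_m}\to A$ and $a\ip{g_mz_1,f_mz_1}\to-A$. So for large $m$ there are scalars $t_m\to1$ such that the functional
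\[
 \phi_m(f)=\ip{f,f_m}+t_ma\ip{fz_1,f_mz_1},\qquad f\in\fM(H_a),
\]
annihilates $g_m$. Since $\|\psi z_1\|_2^2=\|z_1\|^2=1/a$, we have $\phi_m(f_m)\to2$ and $\limsup\|\phi_m\|\le2$.

The value $\phi_m(f)$ depends only on the term of degree $m$ in $f$. If $f$ vanishes on $Z_m$, then this term vanishes on the cone $\{g_m=0\}$. By the Nullstellensatz it is a scalar multiple of $g_m$, so $\phi_m(f)=0$. It follows that
\begin{equation}\label{E:lower}
 \liminf_{m}\ \inf\{\|M_f\|:f=f_m\text{ on }Z_m\}\ge1.
\end{equation}

Next we bound the compressions from above. We claim that for each $h$ with $\|h\|\le1$ there is $\ell\in\spn\{1,z_1\}$ with $\|(\psi-\ell\chi)h\|_2<1$. By Lemma~\ref{L:weight}, $\ell=0$ works unless $h=\alpha+\beta\sqrt a\,z_1$ with $|\alpha|^2+|\beta|^2=1$. In that case
\[
 \int\chi\psi|h|^2d\sigma=A(|\alpha|^2-|\beta|^2),\qquad
 \int z_1\chi\psi|h|^2d\sigma=-A\alpha\ol\beta/\sqrt a.
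\]
These numbers are not both zero. So the unit vector $\psi h$ of $L^2(\sigma)$ is not orthogonal to $\spn\{\chi h,z_1\chi h\}$, which proves the claim.

The unit ball of $H_a$ is compact in $L^2(\sigma)$. Hence finitely many polynomials $\ell_i$ suffice in the claim, and the maximum of $\min_i\|(\psi-\ell_i\chi)h\|_2$ over that ball is less than one. By Lemma~\ref{L:profile}, there is $0<\rho<1$ such that, for all large $m$,
\[
 \min_i\|(f_m-\ell_ig_m)h\|\le\rho\quad\text{whenever }\|h\|\le1.
\]
If $E\subset Z_m$ is finite, then $\ell_ig_m\in\fJ_E$. So $\|\pi_L(f_m|_E)\|\le\rho$ for every invariant subspace $L$.

Suppose that \eqref{E:dist} held. Then $f_m$ could be interpolated on each finite subset of $Z_m$ by a multiplier of norm at most $\rho$. By weak-$*$ compactness the same would be true on all of $Z_m$. This contradicts \eqref{E:lower}.
\end{proof}

\section{Algebras without property $\bA_1$}\label{S:noA1}

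\begin{thm}\label{T:noA1}
If $1<a\le d-2$, then some weak-$*$ continuous functional on $\fM(H_a)$ is not of the form $[xy^*]$.
\end{thm}

For example, this applies to the kernel $(1-\ip{z,w})^{-2}$ on $\bB_4$. Let $R=\sum z_j\partial_j$. If $a\le d-2$, then $n^2=O(c_n)$, and so $Rh\in H^2$ for every $h\in H_a$. This much smoothness has the following consequence.

\begin{lem}\label{L:reciprocal}
Let $d\ge2$. If $h$ and $Rh$ belong to $H^2$ and the boundary function $1/h$ belongs to $L^2(\sigma)$, then $1/h\in H^2$.
\end{lem}

\begin{proof}
For $j<k$ put $T_{jk}=\ol{z_j}\partial_k-\ol{z_k}\partial_j$ and $\ol T_{jk}=z_j\ol\partial_k-z_k\ol\partial_j$. Their real and imaginary parts generate rotations of $S$, so we may integrate by parts against $\sigma$.

Suppose first that $h$ is an arbitrary holomorphic polynomial. For $\ep>0$ put $g_\ep=\ol h/(|h|^2+\ep)$ and $W_\ep=\ep/(|h|^2+\ep)^2$. Direct computation gives
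\[
 \ol T_{jk}g_\ep=W_\ep\ol{T_{jk}h},\qquad
 \sum_{j<k}\ol T_{jk}T_{jk}h=-(d-1)Rh.
\]
Hence
\[
 \sum_{j<k}\int W_\ep|T_{jk}h|^2d\sigma=(d-1)\int g_\ep\,Rh\,d\sigma.
\]
For smooth $\psi$, another integration by parts and the Cauchy-Schwarz inequality yield
\begin{equation}\label{E:CR}
 \Big|\int g_\ep\,\ol T_{jk}\psi\,d\sigma\Big|^2
 \le(d-1)\|\psi\|_\infty^2\,\|g_\ep\|_2\,\|Rh\|_2\int W_\ep\,d\sigma.
\end{equation}
For fixed $\ep$, both $g_\ep$ and $W_\ep$ are bounded Lipschitz functions of $h$. Approximation by Taylor polynomials therefore extends \eqref{E:CR} to the function $h$ in the statement.

Now $|g_\ep|\le1/|h|$ and $W_\ep\le1/|h|^2$, while $g_\ep\to1/h$ and $W_\ep\to0$ almost everywhere as $\ep\to0$. By dominated convergence, $1/h$ belongs to
\[
 Y=\Big\{g\in L^2(\sigma):\int g\,\ol T_{jk}\psi\,d\sigma=0
 \text{ for all smooth $\psi$ and all }j<k\Big\}.
\]
It is standard that $Y\subset H^2$. Indeed, $Y$ is closed and unitarily invariant, so it is a closed sum of spaces $H(r,s)$ of spherical harmonics of bidegree $(r,s)$ \cite[Section 12.3]{Rud}. If $s>0$, the element $z_1^r\ol{z_2}^s$ of $H(r,s)$ is not annihilated by $\ol T_{12}$. So only $s=0$ can occur.
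\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:noA1}]
Fix $\ep>0$. Put $x=z_1^n/\|z_1^n\|$, $\chi=z_1^n/\|z_1^n\|_2$ and $u=1+x\ol\chi$. Then $u\ge1$, and $u$ is invariant under the circle action. Since $a>1$,
\[
 \|u\|_2^2\ge\|x\ol\chi\|_2^2=\frac{(a)_n}{n!}\,\frac{D_n}{D_{2n}}\to\infty.
\]
Fix $n$ so that $\|u\|_2>1/\ep$.

We claim that for each $h\in H_a$ with $\|h\|\le1$ there is $\psi\in\cC$ such that
\begin{equation}\label{E:small}
 \|\psi h\|_2<\ep\Big|\int\psi u\,d\sigma\Big|.
\end{equation}
If not, the Riesz representation theorem gives $v\in L^2(\sigma)$ with $\|v\|_2\le1/\ep$ and $\int\psi u\,d\sigma=\int\psi hv\,d\sigma$ for all $\psi\in\cC$. Thus $u=hv$, and $g=1/h=v/u$ belongs to $L^2(\sigma)$. By Lemma~\ref{L:reciprocal}, $g\in H^2$. So $g(0)h(0)=1$, and $|g(0)|\ge1$. The mean of $|g|^2$ over almost every circle $\{e^{i\theta}z\}$ is at least $|g(0)|^2$, and $u$ is constant on these circles. Hence $\|v\|_2=\|ug\|_2\ge\|u\|_2>1/\ep$, a contradiction.

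By compactness, finitely many functions $\psi_i$ suffice in \eqref{E:small}, with a positive gap between the two sides that is uniform in $h$. Let $(f_{i,m})_m$ have profile $\psi_i$. Put $y_m=c_m^{-1/2}p_m$, which has profile $1$, and define
\[
 \phi_m(f)=\ip{f,y_m}+\ip{fx,\chi y_m},\qquad f\in\fM(H_a).
\]
This functional is weak-$*$ continuous and depends only on the term of degree $m$ in $f$. By Lemma~\ref{L:profile}, $\limsup\|\phi_m\|\le2$ and $\phi_m(f_{i,m})\to\int\psi_iu\,d\sigma$. Also $\|f_{i,m}h\|\to\|\psi_ih\|_2$ uniformly for $\|h\|\le1$.

So there is an integer $l=l(\ep)$ such that the following holds for all large $m$. We have $\|\phi_m\|\le3$, and for each $h$ in the unit ball some polynomial $f$, with all degrees in $[m-l,m+l]$, satisfies $\|fh\|<\ep|\phi_m(f)|$.

Apply this with $\ep=4^{-j}$ for $j\ge1$, choosing the degrees $m$ so that the intervals $[m-l,m+l]$ are pairwise disjoint. Call the resulting functionals $\phi^{(j)}$, and put
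\[
 \phi=\sum_{j\ge1}2^{-j}\phi^{(j)}\in\fM(H_a)_*.
\]
Suppose that $\phi=[hy^*]$, where we may take $\|h\|\le1$. Let $f$ be the polynomial associated with $h$ at stage $j$. Then $\phi^{(j)}(f)\ne0$, and all the other functionals annihilate $f$. Hence
\[
 2^{-j}|\phi^{(j)}(f)|=|\ip{fh,y}|\le4^{-j}|\phi^{(j)}(f)|\,\|y\|.
\]
Thus $\|y\|\ge2^j$ for every $j$, which is impossible.
\end{proof}

\section{Finite Kernels}\label{S:finite}

Davidson and Hamilton \cite[Section 6]{DH} observe that \eqref{E:dist} holds for $\fM(H)$ when $X$ has at most three points. They found a failure on five points numerically, and their computations suggested that there is none on four. In fact four points suffice.

\begin{eg}
Let $X=\{1,2,3,4\}$, and let $H$ have kernel
\[
 K=\begin{bmatrix}5&3&2&1\\3&5&1&2\\2&1&4&-2\\1&2&-2&4\end{bmatrix}.
\]
On vectors of the forms $(s,s,t,t)$ and $(s,-s,t,-t)$, this matrix acts as
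$\left[\begin{smallmatrix}8&3\\3&2\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}2&1\\1&6\end{smallmatrix}\right]$, so it is positive definite. Every function on $X$ is a multiplier. The invariant subspaces of $\fM(H)$ are the spaces $L_F=\{h:h|_F=0\}$ for $F\subset X$.

Take $E=\{1,2\}$ and $w=(1/2,-1/2)$. If $F$ meets $E$, then $\dim N_{L_F}\le1$ and $\|\pi_{L_F}(w)\|\le1/2$. For $F=\emptyset,\{3\},\{4\},\{3,4\}$, the kernel of $L_F$ on $E$ is obtained by taking a Schur complement, and equals respectively
\[
 \begin{bmatrix}5&3\\3&5\end{bmatrix},\quad
 \begin{bmatrix}4&5/2\\5/2&19/4\end{bmatrix},\quad
 \begin{bmatrix}19/4&5/2\\5/2&4\end{bmatrix},\quad
 \begin{bmatrix}8/3&5/6\\5/6&8/3\end{bmatrix}.
\]
For such a matrix $G$, condition \eqref{E:pick} reads $25G_{12}^2\le9G_{11}G_{22}$. This holds in all four cases. So $\|\pi_L(w)\|\le1$ for every invariant subspace $L$.

Suppose that $(1/2,-1/2,w_3,w_4)$ were a contractive multiplier. Then the matrix $Q=[(1-w_i\ol{w_j})K_{ij}]$ would be positive semidefinite. All four entries of its upper left $2\times2$ block equal $15/4$, so $Q$ annihilates $(1,-1,0,0)$. The last two rows give
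\[
 2(1-w_3/2)=1+w_3/2,\qquad 1-w_4/2=2(1+w_4/2).
\]
Hence $w_3=2/3$ and $w_4=-2/3$. The lower right block of $Q$ is then
\[
 \frac19\begin{bmatrix}20&-26\\-26&20\end{bmatrix},
\]
which has negative determinant. So $w$ has no contractive interpolant, and \eqref{E:dist} fails.
\end{eg}

\begin{thebibliography}{99}

\bibitem{Abr} M.B. Abrahamse, \emph{The Pick interpolation theorem for finitely connected domains}, Michigan Math.\ J. \textbf{26} (1979), 195--203.

\bibitem{AM} C. Ambrozie and V. M\"uller, \emph{Invariant subspaces for polynomially bounded operators}, J. Funct.\ Anal. \textbf{213} (2004), 321--345.

\bibitem{AP} A. Arias and G. Popescu, \emph{Noncommutative interpolation and Poisson transforms}, Israel J. Math. \textbf{115} (2000), 205--234.

\bibitem{Ber} H. Bercovici, \emph{Factorization theorems and the structure of operators on Hilbert space}, Ann.\ of Math.\ (2) \textbf{128} (1988), 399--413.

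\bibitem{BW} H. Bercovici and D. Westwood, \emph{The factorization of functions in the polydisc}, Houston J. Math. \textbf{18} (1992), 1--6.

\bibitem{Cob} L.A. Coburn, \emph{Singular integral operators and Toeplitz operators on odd spheres}, Indiana Univ.\ Math.\ J. \textbf{23} (1973), 433--439.

\bibitem{CLW} B. Cole, K. Lewis and J. Wermer, \emph{Pick conditions on a uniform algebra and von Neumann inequalities}, J. Funct.\ Anal. \textbf{107} (1992), 235--254.

\bibitem{DH} K.R. Davidson and R. Hamilton, \emph{Nevanlinna-Pick interpolation and factorization of linear functionals}, Integral Equations Operator Theory \textbf{70} (2011), 125--149. arXiv:1008.1090.

\bibitem{DS} K.R. Davidson and E. Shamovich, \emph{Nevanlinna-Pick families and singular rational varieties}, arXiv:1811.03247.

\bibitem{Drn} R. Drnov\v{s}ek, \emph{An infinite-dimensional generalization of Zenger's lemma}, arXiv:1111.2734.

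\bibitem{E1} J. Eschmeier, \emph{Algebras of subnormal operators on the unit ball}, J. Operator Theory \textbf{42} (1999), 37--76.

\bibitem{E2} J. Eschmeier, \emph{Invariant subspaces for commuting contractions}, J. Operator Theory \textbf{45} (2001), 413--443.

\bibitem{Ham} R. Hamilton, \emph{Pick interpolation in several variables}, Proc.\ Amer.\ Math.\ Soc. \textbf{141} (2013), 2097--2103. arXiv:1110.0445.

\bibitem{Pru} B. Prunaru, \emph{A factorization theorem for multiplier algebras of reproducing kernel Hilbert spaces}, Canad.\ Math.\ Bull. \textbf{56} (2013), 400--406.

\bibitem{Rud} W. Rudin, \emph{Function theory in the unit ball of $\bC^n$}, Springer, New York, 1980.

\bibitem{RW} J. Ryll and P. Wojtaszczyk, \emph{On homogeneous polynomials on a complex ball}, Trans.\ Amer.\ Math.\ Soc. \textbf{276} (1983), 107--116.

\bibitem{Sar} D. Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans.\ Amer.\ Math.\ Soc. \textbf{127} (1967), 179--203.

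\bibitem{Zen} C. Zenger, \emph{On convexity properties of the Bauer field of values of a matrix}, Numer.\ Math. \textbf{12} (1968), 96--105.

\end{thebibliography}
\end{document}
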